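\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\0}{\widehat{0}}
\newcommand{\1}{\widehat{1}}
\newcommand{\half}{\lfloor n/2\rfloor}

\begin{document}
\title{The toric $g$-vector of a polytope and of its dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Hetyei's formula for the toric $g$-vector of a dual simplicial
Eulerian poset to all Eulerian posets. The additional terms are
explicit, and for a convex polytope they all have the same sign. Thus
each toric $g$-number of an arbitrary polytope is bounded above by a
linear combination of the toric $g$-numbers of its dual. Every
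coefficient is best possible, and all the bounds are attained together
exactly by the simple polytopes. It follows that the dual of a cyclic
polytope maximizes the toric $g$-vector when the dimension and the
number of facets are given. We also show that the toric $g$-vector of
every simple polytope is the $f$-vector of a balanced flag complex. This
proves a conjecture of Ehrenborg, Hetyei and Readdy without its
hypothesis on the $\gamma$-vector, and shows that the toric $g$-vector
of a simple polytope is an $M$-sequence.
\end{abstract}
\maketitle

\section*{Introduction}

An exact formula for a special class of polytopes is sometimes the
equality case of an inequality that holds for all of them. A simple
three-dimensional polytope with $m$ facets has $2m-4$ vertices, and
every other three-dimensional polytope with $m$ facets has fewer. We
will see that this familiar fact has an analogue for every entry of
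Stanley's toric $g$-vector~\cite{Stanley-GH}, in every dimension.

The exact formula in question is due to
Hetyei~\cite[Theorem 6.6 and Corollary 6.9]{Hetyei}. Answering a
question of Kalai, he proved that a dual simplicial Eulerian poset $P$
of rank $n+1$ and its dual $P^*$ satisfy
\begin{equation}
\label{eq:Hetyei}
g_k(P)=\sum_{i=k}^{\half} N(n,i,k)\, g_i(P^*)
\quad\mbox{for $1\leq k\leq n/2$,}
\end{equation}
where
$$
N(n,i,k):=\frac{n+1-2i}{k}\binom{n-i}{k-1}\binom{i-1}{k-1}.
$$
He deduced that the nonnegativity of the toric $g$-vector of a simple
polytope follows from the corresponding result for simplicial polytopes.
Ehrenborg, Hetyei and Readdy~\cite{EHR} rewrote \eqref{eq:Hetyei} in
terms of the $\gamma$-vector. They conjectured that the toric $g$-vector
of a simple polytope satisfies the Kruskal--Katona inequalities whenever
its $\gamma$-vector does~\cite[Conjecture 1.1]{EHR}. The polynomials
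contributed by the individual $\gamma$-numbers were shown to be
real-rooted by Xiao~\cite{Xiao} and by
Alexandersson~\cite{Alexandersson}, and the latter work also covers
their nonnegative linear combinations. By a theorem of Bell and
Skandera~\cite{Bell-Skandera}, the toric $g$-vector of a simple polytope
with nonnegative $\gamma$-vector is therefore an $M$-sequence.

Less is known about the relation between $g(P)$ and $g(P^*)$ for general
polytopes. Kalai found that $g_{n/2}(P)=g_{n/2}(P^*)$ for even $n$, and
Bayer and Ehrenborg~\cite{Bayer-Ehrenborg} showed that no further linear
equation links the two vectors. Kalai also proved that $g_k(P)$ vanishes
if and only if $g_k(P^*)$ does, see~\cite{Braden}.

Our main result, Theorem~\ref{thm:main} in Section~\ref{sec:main},
removes the hypothesis of dual simpliciality from \eqref{eq:Hetyei}. For
any Eulerian poset, it writes the difference of the two sides as an
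explicit positive linear combination of the products
$g_i([\0,p]^*)\,g_j([p,\1])$, where $\0<p<\1$ and $j\geq 1$. These
products vanish in the dual simplicial case, so we also get a short new
proof of \eqref{eq:Hetyei}. The tools are prepared in
Section~\ref{sec:hom}. There we restate an identity of Kalai as a
differential equation in the incidence algebra, and integrate it along a
suitable curve.

In Section~\ref{sec:bounds} we combine the formula with Karu's
theorem~\cite{Karu} and find that \emph{every} $n$-dimensional convex
polytope satisfies
\begin{equation}
\label{eq:ineq}
g_k(P)\leq \sum_{i=k}^{\half} N(n,i,k)\, g_i(P^*)
\quad\mbox{for $1\leq k\leq n/2$.}
\end{equation}
Equality holds for all $k$ exactly when $P$ is simple, and no
coefficient can be lowered. The case $n=3$ is the fact we started with.
An application is an upper bound theorem for the toric $g$-vector in
terms of the number of facets, complementing Bayer's
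bound~\cite{Bayer} in terms of the number of vertices.

In Section~\ref{sec:chains} we return to simple polytopes and strengthen
the conclusion drawn from \eqref{eq:Hetyei}. For each simple polytope
$P$ we construct a poset with exactly $g_k(P)$ chains of $k$ elements.
This implies the conjecture of Ehrenborg, Hetyei and Readdy, with no
assumption on the $\gamma$-vector. For the cube, a simplicial complex
with these face numbers was found by Billera, Chan and Liu~\cite{BCL}.
Our construction builds on Krattenthaler's lattice path interpretation
of the numbers $N(n,i,k)$, recorded in~\cite[Remark 6.12]{Hetyei}.

It is a long-standing question whether the toric $g$-vector of every
polytope is an $M$-sequence, see~\cite[Section 1]{Braden}. We settle it
only for simple polytopes. It would also be interesting to explain
\eqref{eq:ineq} by a map between intersection cohomology groups.

\section{Preliminaries}

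A finite graded poset $P=[\0,\1]$ with rank function $\rho$ is
\emph{Eulerian} if each of its intervals of positive rank has as many
elements of odd rank as of even rank. We write $\rho(I)$ for the rank of
an interval $I$, and $I^*$ for its dual. Intervals and duals of Eulerian
posets are Eulerian.

The toric polynomial $g(P,x)=\sum_i g_i(P)x^i$, denoted by
$g([\0,\1),x)$ in~\cite{Hetyei}, equals $1$ if $P$ has rank zero. If
$P$ has rank $n+1\geq 1$, then $g(P,x)$ is the unique polynomial of
degree at most $n/2$ such that
\begin{equation}
\label{eq:gdef}
x^{n+1}g(P,1/x)=\sum_{p\in P} g([\0,p],x)\,(x-1)^{n+1-\rho(p)},
\end{equation}
see~\cite[Theorem 2.4 and (19)]{Stanley-GH}. We always have $g_0(P)=1$,
and $g(P,x)=1$ if $P$ is a Boolean algebra. The \emph{toric $h$-vector}
is given by $h_k=h_{n-k}=g_0+\cdots+g_k$ for $k\leq n/2$. The poset $P$
is \emph{dual simplicial} if $[p,\1]$ is a Boolean algebra for every
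$p>\0$.

We identify an $n$-dimensional convex polytope $P$ with its face
lattice, an Eulerian poset of rank $n+1$. Then $P^*$ is the polar
polytope, and $P$ is simple exactly when it is dual simplicial. For a
face $F$, the interval $[F,P]$ is the face lattice of the quotient
polytope $P/F$. The number of vertices of $P$ is $g_1(P)+n+1$.

An \emph{$M$-sequence} counts, by degree, the members of a nonempty set
of monomials that is closed under taking divisors. We will use three
results on polytopes. None of them is needed before
Section~\ref{sec:bounds}.

\begin{theorem}[Billera--Lee~\cite{Billera-Lee}, Stanley~\cite{Stanley-NF}]
\label{thm:g}
A vector $(g_0,\ldots,g_{\half})$ is the $g$-vector of a simplicial
$n$-polytope if and only if it is an $M$-sequence.
\end{theorem}

\begin{theorem}[Karu~\cite{Karu}]
\label{thm:Karu}
Every convex polytope $P$ satisfies $g_i(P)\geq 0$ for all $i$.
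\end{theorem}

\begin{theorem}[Bayer~\cite{Bayer}]
\label{thm:Bayer}
An $n$-polytope $P$ with $m$ vertices satisfies
$g_i(P)\leq\binom{m-n+i-2}{i}$ for $1\leq i\leq n/2$.
\end{theorem}

Bayer's proof is for rational polytopes; for the general case
see~\cite[Theorem 1.3]{Braden}. The cyclic polytope $C(m,n)$ attains all
of these bounds.

Finally, for integers $\alpha,\beta\geq 0$ and $k\geq 1$ we set
\begin{equation}
\label{eq:lambda}
\begin{split}
\lambda_k(\alpha,\beta)
&:=\binom{\alpha}{k}\binom{\beta}{k-1}-\binom{\alpha}{k-1}\binom{\beta}{k}\\
&\phantom{:}=\frac{\alpha-\beta}{k}\binom{\alpha}{k-1}\binom{\beta}{k-1}.
\end{split}
\end{equation}
Thus $N(n,i,k)=\lambda_k(n-i,i-1)$ for $1\leq i\leq n/2$, and this
number is zero when $i<k$.

\section{The homogeneous toric polynomial}
\label{sec:hom}

Fix an Eulerian poset $P$ of rank $n+1$. We work in its incidence
algebra, with polynomial entries. An element $A$ assigns a polynomial
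$A_I$ to each interval $I$, and the product is
$$
(AB)_{[p,p'']}=\sum_{p\leq p'\leq p''}A_{[p,p']}B_{[p',p'']}.
$$
We denote the identity element by $\delta$. Substitutions and
derivatives are applied entry by entry, so substitutions respect
products and derivatives obey the product rule.

\begin{definition}
The elements $G(u,v)$, $G^*(u,v)$ and $S(w)$ are given by
$$
G_I(u,v):=\sum_i g_i(I)\,u^{\rho(I)-i}v^i,\qquad
G^*_I(u,v):=G_{I^*}(u,v),\qquad S_I(w):=w^{\rho(I)}.
$$
A polynomial in $u$ and $v$ is \emph{dominant} if each of its monomials
$u^\alpha v^\beta$ satisfies $\alpha\geq\beta$. It is \emph{strictly
dominant} if each of them satisfies $\alpha>\beta$.
\end{definition}

The entries of $G$ and $G^*$ are $1$ on intervals of rank zero, and
strictly dominant on all other intervals. Note that a dominant
polynomial that is symmetric in $u$ and $v$ is a polynomial in $uv$, and
a strictly dominant symmetric polynomial is zero. The Eulerian property
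says that $S(w)S(-w)=\delta$.

The next two lemmas restate known results in this notation. We include
their short proofs. The second equation below is Stanley's convolution
identity~\cite[Section 8]{Stanley-local}.

\begin{lemma}[Stanley]
\label{l:inverse}
We have
$$
G(v,u)=G(u,v)S(v-u)\quad\mbox{and}\quad G^*(-u,-v)=G(u,v)^{-1}.
$$
\end{lemma}
\begin{proof}
For the first equation, write \eqref{eq:gdef} for an interval $I$, put
$x=v/u$ and multiply by $u^{\rho(I)}$. Doing the same for $I^*$ gives
$G^*(v,u)=S(v-u)G^*(u,v)$. Hence $K(u,v):=G(u,v)G^*(-u,-v)$ satisfies
$$
K(v,u)=G(u,v)S(v-u)S(u-v)G^*(-u,-v)=K(u,v).
$$
On an interval of positive rank the entry of $K$ is also strictly
dominant, so it is zero. Therefore $K=\delta$.
\end{proof}

Let $\partial:=\partial/\partial u+\partial/\partial v$. Written out
coefficient by coefficient, the first equation of the next lemma is the
identity Kalai used to prove that $g_k=0$ implies $g_{k+1}=0$ for
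polytopes, see~\cite[Appendix]{Braden}.

\begin{lemma}[Kalai]
\label{l:ode}
Define $V(w)$ by $V_I(w):=(i+1)g_i(I)w^i$ if $\rho(I)=2i+1$, and by
$V_I(w):=0$ if $\rho(I)$ is even. Then
$$
\partial G(u,v)=V(uv)\,G(u,v)\quad\mbox{and}\quad
\partial G^*(u,v)=G^*(u,v)\,V(uv).
$$
\end{lemma}
\begin{proof}
Let $W:=(\partial G)G^{-1}$. The operator $\partial$ commutes with the
exchange of $u$ and $v$, and it annihilates $S(v-u)$. By
Lemma~\ref{l:inverse}, exchanging $u$ and $v$ thus multiplies both $G$
and $\partial G$ by $S(v-u)$ on the right. Hence the entries of $W$ are
symmetric. They are also dominant, since the entries of $\partial G$ and
of $G^{-1}=G^*(-u,-v)$ are. So $W_I$ is a polynomial in $uv$.

In the expansion of $((\partial G)G^{-1})_I$, every term other than
$\partial G_I\cdot 1$ is strictly dominant. Thus $W_I$ consists of the
monomials of $\partial G_I$ in which $u$ and $v$ have equal exponents.
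This gives $W_I=V_I(uv)$, which is the first equation.

It follows that $\partial(G^{-1})=-G^{-1}(\partial G)G^{-1}=-G^{-1}V(uv)$.
Since $G^*(u,v)=G(-u,-v)^{-1}$ and $(-u)(-v)=uv$, the chain rule yields
the second equation.
\end{proof}

What matters for us is that $V$ depends on the product $uv$ alone. We
will move the arguments of $G^*$ and $G$ along two different curves on
which this product is the same, so that $V$ cancels.

\begin{proposition}
\label{prop:interp}
An Eulerian poset $P$ of rank $n+1$ satisfies
\begin{equation}
\label{eq:interp}
G^*_P(1+y,1+z)=\sum_{p\in P}G^*_{[\0,p]}(y,z)\,g([p,\1],yz)
+(1+y)(1+z)E(y,z),
\end{equation}
where
\begin{align*}
E(y,z):={}&\sum_{p\in P}\ \sum_{i\geq 0,\,j\geq 1}
j\,g_i([\0,p]^*)\,g_j([p,\1])\\
&\quad\times\int_0^1 t^{n-\rho(p)-2j}
(1-t+y)^{\rho(p)-i+j-1}(1-t+z)^{i+j-1}\,dt.
\end{align*}
The inner sum is restricted to $2i\leq\rho(p)$ and $2j\leq n-\rho(p)$.
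\end{proposition}
\begin{proof}
Put $q:=(u-t)(v-t)$ and consider
$$
A(t):=G^*(u-t,v-t)\quad\mbox{and}\quad B(t):=G(t,q/t).
$$
In both cases the product of the two arguments is $q$. The entries
$B_I(t)=\sum_j g_j(I)\,t^{\rho(I)-2j}q^j$ are polynomials, and they are
divisible by $t$ when $\rho(I)>0$. Hence $B(0)=\delta$.

We differentiate with respect to $t$. Lemma~\ref{l:ode} gives
$A'=-A\,V(q)$. The derivative of $q/t=uv/t-(u+v)+t$ is $1-uv/t^2$.
Writing $\partial_2$ for the derivative in the second argument, we get
$$
B'=(\partial G)(t,q/t)-\frac{uv}{t^2}(\partial_2G)(t,q/t)
=V(q)\,B-uv\,C,
$$
where $C$ has the polynomial entries
$$
C_I(t)=\sum_{j\geq 1} j\,g_j(I)\,t^{\rho(I)-2j-1}q^{j-1}.
$$
Therefore $(AB)'=-uv\,AC$. Integrating from $0$ to $1$ we find
$$
G^*(u,v)=G^*(u-1,v-1)\,G\bigl(1,(u-1)(v-1)\bigr)
+uv\int_0^1A(t)C(t)\,dt.
$$
Now set $u=1+y$ and $v=1+z$, and take the entry at $[\0,\1]$.
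\end{proof}

\section{The toric $g$-vector of an arbitrary Eulerian poset}
\label{sec:main}

We obtain our main result by applying a linear functional to
\eqref{eq:interp}. First we name the coefficients that will appear.

\begin{definition}
\label{def:c}
Let $1\leq k\leq n/2$. A triple $(\ell,i,j)$ of integers is
\emph{admissible} if
$$
i\geq 0,\qquad j\geq 1,\qquad i+j\geq k\qquad\mbox{and}\qquad
2i<\ell\leq n-2j.
$$
For such a triple we set
$$
c_{n,k}(\ell,i,j):=\frac{j(\ell-2i)}{k}
\binom{\ell-i+j-1}{k-1}\binom{i+j-1}{k-1}
\frac{(n-\ell-2j)!\,(\ell+2j-2k-1)!}{(n-2k)!}.
$$
\end{definition}

Admissibility implies $\ell+2j-2k-1\geq 2(i+j-k)\geq 0$ and
$\ell-i+j-1>i+j-1\geq k-1$. Thus $c_{n,k}(\ell,i,j)$ is well defined and
\emph{positive}.

\begin{theorem}
\label{thm:main}
Let $P$ be any Eulerian poset of rank $n+1$, and let $1\leq k\leq n/2$.
Then
$$
g_k(P)=\sum_{i=k}^{\half}N(n,i,k)\,g_i(P^*)
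-\sum_{\0<p<\1}\ \sum_{i,j}c_{n,k}(\rho(p),i,j)\,
g_i([\0,p]^*)\,g_j([p,\1]).
$$
The last sum is over all $i$ and $j$ such that $(\rho(p),i,j)$ is
admissible.
\end{theorem}
\begin{proof}
For a polynomial $F(y,z)$ let
$$
L(F):=[y^kz^k]\,\frac{(z-y)F(y,z)}{(1+y)(1+z)}
=[y^kz^k]\,F(y,z)\left(\frac{1}{1+y}-\frac{1}{1+z}\right),
$$
where the fractions are expanded as power series in $y$ and $z$. By the
first expression and the binomial theorem,
\begin{equation}
\label{eq:L1}
L\left((1+y)(1+z)(s+y)^\alpha(s+z)^\beta\right)
=\lambda_k(\alpha,\beta)\,s^{\alpha+\beta-2k+1}
\quad\mbox{for $\alpha,\beta\geq 0$.}
\end{equation}
By the second expression, $L$ annihilates all powers of $yz$, including
the constants. The same expression shows that, for $\alpha>\beta$, the
value $L(y^\alpha z^\beta)$ is $-(-1)^{\alpha-\beta}$ if $\alpha=k$, and
zero otherwise. In other words,
\begin{equation}
\label{eq:L2}
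L(F)=-[x^k]\,F(-x,-1)\quad\mbox{if $F(y,z)$ is strictly dominant.}
\end{equation}
We apply $L$ to the three parts of \eqref{eq:interp} in turn.

The left hand side is $\sum_i g_i(P^*)(1+y)^{n+1-i}(1+z)^i$. For
$i\geq 1$ we use \eqref{eq:L1} with $s=1$, and for $i=0$ we apply
\eqref{eq:L2} to $(1+y)^{n+1}-1$. The result is
\begin{equation}
\label{eq:part1}
\sum_{i=k}^{\half}N(n,i,k)\,g_i(P^*)-[x^k](1-x)^{n+1}.
\end{equation}

Consider next the sum over $p$ on the right hand side of
\eqref{eq:interp}. The term with $p=\0$ is a polynomial in $yz$, and all
other terms are strictly dominant. By \eqref{eq:L2}, the value of $L$ on
this sum is
$$
-[x^k]\sum_{p>\0}G^*_{[\0,p]}(-x,-1)\,g([p,\1],x)
=g_k(P)-[x^k]\bigl(G^*(-x,-1)\,G(1,x)\bigr)_P.
$$
Lemma~\ref{l:inverse} gives $G^*(-x,-1)=G(x,1)^{-1}$ and
$G(1,x)=G(x,1)S(1-x)$. The product of these two is $S(1-x)$, so the
value above equals
\begin{equation}
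\label{eq:part2}
g_k(P)-[x^k](1-x)^{n+1}.
\end{equation}

It remains to compute $L((1+y)(1+z)E)$. Write $\ell=\rho(p)$. By
\eqref{eq:L1} with $s=1-t$, the term of $E$ indexed by $p$, $i$ and $j$
contributes $g_i([\0,p]^*)\,g_j([p,\1])$ times
$$
\int_0^1 j\,\lambda_k(\ell-i+j-1,\,i+j-1)\,
t^{n-\ell-2j}(1-t)^{\ell+2j-2k-1}\,dt.
$$
By \eqref{eq:lambda}, the integrand is zero if $\ell=2i$ or $i+j<k$. The
triples $(\ell,i,j)$ that remain are exactly the admissible ones, and
they satisfy $0<\ell<n+1$. For these, the beta integral
$\int_0^1t^a(1-t)^b\,dt=a!\,b!/(a+b+1)!$ shows that the last displayed
expression is $c_{n,k}(\ell,i,j)$.

Hence \eqref{eq:part1} is the sum of \eqref{eq:part2} and the double sum
in the statement.
\end{proof}

If $P$ is dual simplicial, then $g_j([p,\1])=0$ for all $p>\0$ and
$j\geq 1$. Thus we recover the following.

\begin{corollary}[Hetyei]
\label{cor:Hetyei}
Equation \eqref{eq:Hetyei} holds for every dual simplicial Eulerian
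poset of rank $n+1$.
\end{corollary}

\begin{remark}
By~\cite[Proposition 5.4]{Hetyei}, the numbers $g_k(P)$ are the
coordinates of the short toric polynomial of $P$ in the basis formed by
the short toric polynomials of the Boolean algebras. Hence
Theorem~\ref{thm:main} also extends the short toric form
\cite[Theorem 6.6 and Proposition 6.7]{Hetyei} of \eqref{eq:Hetyei} to
all Eulerian posets. For $n=2k$ there is no admissible triple, and the
theorem becomes Kalai's relation $g_k(P)=g_k(P^*)$.
\end{remark}

\begin{example}
For $n=6$ and $k=2$ the admissible triples are $(1,0,2)$, $(2,0,2)$,
$(3,1,1)$ and $(4,1,1)$. A six-dimensional polytope thus satisfies
\begin{align*}
g_2(P)={}&6g_2(P^*)+3g_3(P^*)
-\sum_{\dim F=0}g_2(P/F)-3\sum_{\dim F=1}g_2(P/F)\\
&-\frac12\sum_{\dim F=2}g_1(F^*)g_1(P/F)
-\frac32\sum_{\dim F=3}g_1(F^*)g_1(P/F).
\end{align*}
Let $P$ be the cross-polytope. Its dual is the cube, with toric
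$g$-vector $(1,57,69,5)$. We have $g_2(P/F)=5$ for each of the $12$
vertices and $g_2(P/F)=2$ for each of the $60$ edges. The last two sums
vanish, since the proper faces are simplices. The formula gives
$429-60-360=9$, in agreement with $g_2(P)=\binom62-\binom61$.
\end{example}

\section{Upper bounds for convex polytopes}
\label{sec:bounds}

For a polytope, each term of the double sum in Theorem~\ref{thm:main} is
nonnegative. This turns the formula into an inequality.

\begin{theorem}
\label{thm:ineq}
Let $P$ be a convex polytope of dimension $n$, and let
$1\leq k\leq n/2$. Then
$$
g_k(P)\leq\sum_{i=k}^{\half}
\frac{n+1-2i}{k}\binom{n-i}{k-1}\binom{i-1}{k-1}\,g_i(P^*).
$$
Equality holds if and only if $g_i(F^*)\,g_j(P/F)=0$ for all nonempty
proper faces $F$ and all $i\geq 0$, $j\geq 1$ with $i+j\geq k$. In
particular, equality for one value of $k$ implies equality for all
larger values, and equality for $k=1$ holds if and only if $P$ is simple.
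\end{theorem}
\begin{proof}
If $p$ represents the face $F$, then $[\0,p]^*$ and $[p,\1]$ are the
face lattices of the polytopes $F^*$ and $P/F$. Their $g$-numbers are
nonnegative by Theorem~\ref{thm:Karu}, so the inequality follows from
Theorem~\ref{thm:main}. The condition for equality follows from the
positivity of the numbers $c_{n,k}(\ell,i,j)$. Here we use that the
product $g_i(F^*)\,g_j(P/F)$ is zero for degree reasons unless
$2i<\rho(p)\leq n-2j$.

Simple polytopes satisfy all the inequalities with equality, by
Corollary~\ref{cor:Hetyei}. Conversely, assume equality for $k=1$.
Taking $i=0$ and $j=1$, we find $g_1(P/F)=0$ for every vertex $F$. Each
vertex figure then has $n$ vertices, so $P$ is simple.
\end{proof}

Among all linear upper bounds for $g_k(P)$ in terms of $g(P^*)$, this
one is the smallest in every coefficient.

\begin{proposition}
Let $1\leq k\leq n/2$, and let $a_0,\ldots,a_{\half}$ be real numbers
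such that $g_k(P)\leq\sum_i a_i\,g_i(P^*)$ for all $n$-polytopes $P$.
Then $a_0\geq 0$, and $a_i\geq N(n,i,k)$ for all $i\geq 1$.
\end{proposition}
\begin{proof}
The simplex shows that $a_0\geq 0$. Fix $d$ with $1\leq d\leq n/2$. By
Theorem~\ref{thm:g}, for each positive integer $s$ there is a simple
$n$-polytope $P$ with $g_i(P^*)=\binom{s+i-1}{i}$ for $i\leq d$ and
$g_i(P^*)=0$ for $i>d$. By \eqref{eq:Hetyei}, our assumption gives
$$
a_0+\sum_{i=1}^{d}\bigl(a_i-N(n,i,k)\bigr)\binom{s+i-1}{i}\geq 0.
$$
Dividing by $s^d$ and letting $s$ tend to infinity, we get
$a_d\geq N(n,d,k)$.
\end{proof}

\begin{example}
If $n=2k+1$, then Theorem~\ref{thm:ineq}, applied to $P$ and to $P^*$,
reads
$$
\frac{g_k(P^*)}{k+1}\leq g_k(P)\leq (k+1)\,g_k(P^*).
$$
For $k=1$ these are Steinitz's two inequalities between the numbers of
vertices and facets of a three-dimensional polytope. The case $n=2k+1$
can also be read off directly from Kalai's identity, by comparing the
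coefficients of $u^{k+1}v^k$ in the two equations of Lemma~\ref{l:ode}.
\end{example}

Since the numbers $N(n,i,k)$ are nonnegative, upper bounds for $g(P^*)$
yield upper bounds for $g(P)$.

\begin{theorem}
\label{thm:UBT}
Let $P$ be a convex $n$-polytope with $m$ facets. Then
$$
g_k(P)\leq g_k(C(m,n)^*)=\sum_{i=k}^{\half}N(n,i,k)\binom{m-n+i-2}{i}
\quad\mbox{for $1\leq k\leq n/2$.}
$$
Thus $C(m,n)^*$ maximizes every entry of the toric $g$-vector and of the
toric $h$-vector among all $n$-polytopes with $m$ facets.
\end{theorem}
\begin{proof}
The polytope $P^*$ has $m$ vertices. Theorems~\ref{thm:ineq} and
\ref{thm:Bayer} show that $g_k(P)$ is at most the stated sum. Since
$C(m,n)^*$ is simple, this sum equals $g_k(C(m,n)^*)$ by
\eqref{eq:Hetyei}. The toric $h$-numbers are partial sums of the toric
$g$-numbers.
\end{proof}

The case $k=1$ is McMullen's bound~\cite{McMullen} on the number of
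vertices of a polytope with $m$ facets.

\section{The toric $g$-vector of a simple polytope counts chains}
\label{sec:chains}

Krattenthaler observed that $N(n,i,k)$ counts certain lattice paths with
$k$ turns, whose endpoint depends on $i$, see~\cite[Remark 6.12]{Hetyei}.
We will show that the turning points of these paths, for all $i$ at once
and with the multiplicities $g_i(P^*)$, form the chains of a single
poset. We need his observation in the following form. The proof is the
reflection argument for two-rowed arrays from~\cite{Kratt}.

\begin{lemma}
\label{l:arrays}
Let $k\geq 1$ and $1\leq i\leq n/2$. Then $N(n,i,k)$ is the number of
pairs of integer sequences
\begin{equation}
\label{eq:arrays}
1\leq a_1<\cdots<a_k\leq n-i,\qquad 1\leq b_1<\cdots<b_k=i
\end{equation}
such that $a_r\geq b_r$ for all $r$.
\end{lemma}
\begin{proof}
There are $\binom{n-i}{k}\binom{i-1}{k-1}$ pairs satisfying
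\eqref{eq:arrays}. Call such a pair bad if $a_r<b_r$ for some $r$. Given
a bad pair, take the least such $r$ and form
$$
a'=(b_1,\ldots,b_{r-1},a_{r+1},\ldots,a_k),\qquad
b'=(a_1,\ldots,a_r,b_r,\ldots,b_{k-1}).
$$
Both sequences are strictly increasing. The first has $k-1$ terms from
$\{1,\ldots,n-i\}$, and the second has $k$ terms from
$\{1,\ldots,i-1\}$.

Conversely, given any two such sequences, set $a'_k:=n-i+1$ and take the
least $r$ with $b'_r<a'_r$. It exists because $b'_k<i\leq n-i$. Then
$$
a=(b'_1,\ldots,b'_r,a'_r,\ldots,a'_{k-1}),\qquad
b=(a'_1,\ldots,a'_{r-1},b'_{r+1},\ldots,b'_k,i)
$$
is a bad pair. Both maps preserve the index $r$, and they are inverse to
each other. Hence there are $\binom{n-i}{k-1}\binom{i-1}{k}$ bad pairs,
and the statement follows from \eqref{eq:lambda}.
\end{proof}

\begin{definition}
Let $0\leq d\leq n/2$, and let $m_1,\ldots,m_d$ be positive integers.
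The poset $Q(n;m_1,\ldots,m_d)$ consists of the integer triples
$(a,b,c)$ such that
$$
1\leq b\leq d,\qquad b\leq a\leq n-b,\qquad 1\leq c\leq m_b.
$$
We set $(a,b,c)\prec(a',b',c')$ if $a<a'$, $b<b'$ and $c=1$.
\end{definition}

The relation $\prec$ is irreflexive and transitive. Recall that a
simplicial complex is \emph{flag} if its faces are the cliques of a
graph. A complex of dimension $d-1$ is \emph{balanced} if its graph has
a proper coloring with $d$ colors. We list the $f$-vector of a complex
by the number of vertices of the faces, starting with the empty face.

\begin{theorem}
\label{thm:chains}
Let $P$ be a dual simplicial Eulerian poset of rank $n+1$. Assume that,
for some $d\geq 0$, we have $g_i(P^*)>0$ for $0\leq i\leq d$ and
$g_i(P^*)=0$ for $i>d$. Then, for every $k\geq 0$, the poset
$$
Q:=Q(n;g_1(P^*),\ldots,g_d(P^*))
$$
has exactly $g_k(P)$ chains of $k$ elements. In particular, the toric
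$g$-vector of $P$ is the $f$-vector of a balanced flag complex of
dimension $d-1$.
\end{theorem}
\begin{proof}
The empty chain accounts for $g_0(P)=1$. A chain has at most $d\leq n/2$
elements, so we may assume $1\leq k\leq n/2$. Let us count the chains
$$
(a_1,b_1,c_1)\prec\cdots\prec(a_k,b_k,c_k)
$$
with $b_k=i$, where $1\leq i\leq d$. The first two coordinates form a
pair of sequences as in Lemma~\ref{l:arrays}. Conversely, each such pair
satisfies $b_r\leq a_r\leq n-i\leq n-b_r$ for all $r$. To complete it to
a chain we must take $c_1=\cdots=c_{k-1}=1$, which is allowed because
$g_{b_r}(P^*)\geq 1$. There are $g_i(P^*)$ choices for $c_k$. Thus $Q$
has $\sum_i N(n,i,k)\,g_i(P^*)$ chains of $k$ elements, and this number
is $g_k(P)$ by Corollary~\ref{cor:Hetyei}.

The chains of $Q$ are the cliques of its comparability graph, so they
form a flag complex. The second coordinate is a proper coloring of this
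graph with $d$ colors, and the triples $(b,b,1)$ form a chain of $d$
elements.
\end{proof}

\begin{corollary}
\label{cor:simple}
The toric $g$-vector of every simple $n$-polytope $P$ is the $f$-vector
of a balanced flag complex. Consequently:
\begin{enumerate}
\item it satisfies the Kruskal--Katona inequalities, as well as the
Frankl--F\"uredi--Kalai inequalities~\cite{FFK} for balanced complexes;
\item it is an $M$-sequence, and the toric $h$-vector of $P$ is the
$h$-vector of some simplicial $n$-polytope.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:g}, the $g$-vector of $P^*$ is an $M$-sequence. Its
entries are therefore nonnegative, and a zero entry is followed only by
zeros. Hence Theorem~\ref{thm:chains} applies, and (1) follows. The
faces of a simplicial complex, regarded as squarefree monomials, form a
set closed under taking divisors. This gives the first part of (2), and
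Theorem~\ref{thm:g} gives the second.
\end{proof}

Part (1) contains~\cite[Conjecture 1.1]{EHR}. Simplicity cannot be
dropped from it: the cyclic polytope $C(6,4)$ has $g$-vector $(1,1,1)$,
and no simplicial complex has one vertex and one edge. Our last example
shows that Corollary~\ref{cor:simple} cannot be reached by extending the
real-rootedness results of~\cite{Alexandersson,Xiao} to all simple
polytopes.

\begin{example}
By Theorem~\ref{thm:g}, there is a simple polytope $P$ of dimension $12$
whose dual has $g$-vector $(1,19,1,1,1,1,1)$. Pascal's rule and
\eqref{eq:lambda} give
$$
N(n,i,k)=\binom{i}{k}\binom{n-i}{k}-\binom{i-1}{k}\binom{n-i+1}{k},
$$
so $\sum_{i=1}^{6}N(12,i,k)=\binom{6}{k}^2$ for $k\geq 1$. Since
$N(12,1,1)=11$, the toric $g$-vector of $P$ is
$$
(1,\,234,\,225,\,400,\,225,\,36,\,1).
$$
This vector is not unimodal, so $g(P,x)$ has nonreal zeros.
\end{example}

\end{document}
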